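\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Critical curve of loop percolation: a first moment proof]
{A first moment proof of the critical curve of loop percolation on the $d$-regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makowiec and Sapozhnikov determined the critical curve for percolation of the Poisson ensemble of random walk loops on the $d$-regular tree, with intensity $\alpha>0$ and killing $\kappa>-1$. We give a short, self-contained proof of their theorem. The cluster of a vertex splits into smaller clusters attached to certain descendants, which we call its successors. We show that percolation occurs exactly when the mean number of successors exceeds one, and we compute this mean. The argument uses only first moments and does not involve the two-point function. It also rules out an infinite cluster on the critical curve and gives a closed formula for the susceptibility.
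\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 3$, and let $\T_d$ be the tree in which every vertex has degree $d$, rooted at a vertex $0$. A \emph{based loop} of length $n$ is a sequence of vertices $(v_1,\ldots,v_n)$ in which each entry is adjacent to the next and the last is adjacent to the first. A \emph{loop} is a based loop considered up to rotation. Given $\kappa>-1$, put
\[
s=\frac{1}{d(1+\kappa)},
\]
assign the mass $s^n/n$ to every based loop of length $n$, and let $\mu_\kappa(\ell)$ be the total mass of the based loops that represent the loop $\ell$.

For $\alpha\geq0$, sample a Poisson process of loops with intensity $\alpha\mu_\kappa$, and call the loops that occur in it \emph{open}. The \emph{cluster} $\cC(u)$ consists of $u$ and the vertices joined to $u$ by a chain of intersecting open loops. Equivalently, $x\in\cC(u)$ when each edge of the geodesic from $u$ to $x$ is traversed by an open loop. The percolation probability and the \emph{critical curve} are
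\[
\theta(\alpha,\kappa)=\P\big(|\cC(0)|=\infty\big),
\qquad
\alpha_c(\kappa)=\inf\{\alpha\geq 0:\theta(\alpha,\kappa)>0\}.
\]

\subsection{Results}
Put $\kappa_c=\frac{2\sqrt{d-1}}{d}-1$. For $\kappa\geq\kappa_c$, set
\[
\tau_\kappa=\frac{d(1+\kappa)-\sqrt{d^2(1+\kappa)^2-4(d-1)}}{2(d-1)}
\]
and
\begin{equation}\label{def:S}
S(\alpha,\kappa)=\sum_{n\geq0}\Big(\big(1-\tau_\kappa^{2(n+1)}\big)^{-\alpha}-1\Big)(d-1)^n\in[0,\infty].
\end{equation}
Our purpose is to give a simple proof of the following theorem of Makowiec and Sapozhnikov \cite[Theorem~1.1]{MS26}.

\begin{theorem}\label{thm:curve}
If $-1<\kappa\leq\kappa_c$, then $\alpha_c(\kappa)=0$. If $\kappa>\kappa_c$, then the equation
\begin{equation}\label{eq:curve}
S(\alpha,\kappa)=\frac1{d-2}
\end{equation}
has exactly one solution $\alpha>0$, and this solution is $\alpha_c(\kappa)$. Thus $\alpha_c(\kappa)>0$ precisely when $\kappa>\kappa_c$.
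\end{theorem}

We deduce it from a criterion that holds at each pair of parameters separately.

\begin{theorem}\label{thm:criterion}
Let $\alpha>0$ and $\kappa\geq\kappa_c$. Then $\theta(\alpha,\kappa)>0$ if and only if $(d-2)S(\alpha,\kappa)>1$.
\end{theorem}

The criterion covers the case of equality, and at $\alpha=0$ there are no open loops. Hence $\theta(\alpha_c(\kappa),\kappa)=0$ for every $\kappa>-1$, which is \cite[Theorem~1.6]{MS26}. The expected cluster size comes out of the same argument, although we do not need it for the two theorems above.

\begin{theorem}\label{thm:chi}
Let $\alpha>0$, $\kappa\geq\kappa_c$ and $S=S(\alpha,\kappa)$. If $(d-2)S<1$, then
\[
\E\big[|\cC(0)|\big]=\frac{1+2S}{1-(d-2)S}.
\]
Otherwise $\E[|\cC(0)|]=\infty$.
\end{theorem}

In particular, the susceptibility becomes infinite exactly at $\alpha_c(\kappa)$, which is the sharpness result \cite[Theorem~1.7]{MS26}.

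\subsection{Proof ideas}
Every loop has a \emph{top}, its vertex nearest to the root. We call a descendant $v$ of $u$ a \emph{successor} of $u$ if an open loop with top $u$ reaches $v$, while no open loop with top strictly between $u$ and $v$ does. Let $\cC_u$ be the cluster of $u$ formed by the open loops that stay in the subtree of $u$. Then $\cC_u\setminus\{u\}$ is the disjoint union of the sets $\cC_v$ over the successors $v$ of $u$.

This is not a Galton--Watson decomposition. One successor may lie below another, and the cluster of the upper one must then avoid the lower one. However, for each \emph{single} vertex $v$, the event that $v$ is a successor of $u$ is independent of $\cC_v$. This is enough to show that the mean number $m$ of successors decides percolation.
\begin{itemize}
\item An infinite cluster contains at least one infinite successor cluster, and sometimes two. So if infinite clusters occur, then $m>1$.
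\item If all clusters are finite, then the events that $v$ is the only successor with a very large cluster are disjoint. Adding their probabilities gives $m\leq1$.
\end{itemize}
A direct computation shows that $m-1$ has the same sign as $(d-2)S-1$.

\subsection{Literature review}
Loop soups were introduced by Lawler and Werner \cite{LW04}; see \cite{LJ11} for the theory on graphs. Their clusters were studied on general graphs by Le Jan and Lemaire \cite{LJL13} and on $\mathbb Z^d$ by Chang and Sapozhnikov \cite{CS16}.

The proof of Theorem~\ref{thm:curve} in \cite{MS26} has two parts. The first locates the susceptibility threshold by finding the decay rate of the two-point function. It uses the renewal process of closed edges along a ray, which goes back to \cite{LJL13}, and the complex zeros of an analytically continued generating function. The second part shows that this threshold equals $\alpha_c$, by a second moment argument based on three-point estimates. Betz, Drewitz, Klippel and M\"onch \cite[Theorem~2.1]{BDKM26} have since proved, by another method, that the two thresholds agree for invariant Poisson ensembles of finite subtrees of $\T_d$ under a finite overlap condition. Their theorem can replace the second part for $\kappa>\kappa_c$, but it does not give the value of the threshold. Our proof needs neither part. The analysis in \cite{MS26} also yields two-point asymptotics and critical exponents for $\theta$, which we do not treat. For the Brownian loop soup on metric trees, which has a different threshold, see \cite{Mon26}.

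The device of looking back from a vertex to the nearest source that reaches it comes from work on rumor processes. Gallo, Garcia, Junior and Rodr\'iguez \cite{GGJR14} related the firework process on $\mathbb N$ to a renewal sequence, and \eqref{eq:successor-prob} below is the analogue of their inter-arrival law. Gallo and Rodr\'iguez \cite{GR18} then obtained an equation of the same form as $m=1$ for the critical parameters of a directed frog model and of cone percolation. They combine the decay rate of the renewal sequence with branching processes embedded at large scales, as in \cite{LMP05}. A series of this form also governs the reverse firework process on trees \cite{BZ13}. What we add is the pair of one-step arguments in Section~\ref{sec:criterion}, which make both the decay rate and the embedded branching processes unnecessary.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and computes the mass of the loops through two given vertices. Section~\ref{sec:successors} decomposes clusters along successors and computes $m$. Theorems~\ref{thm:curve} and~\ref{thm:criterion} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:chi} in Section~\ref{sec:chi}. No result from the papers above is used in the proofs.

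\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
Unless stated otherwise, $\alpha>0$ and $\kappa\geq\kappa_c$ are fixed. We write $b=d-1$, $\tau=\tau_\kappa$ and $S=S(\alpha,\kappa)$. The number $\tau$ is the smaller root of
\begin{equation}\label{eq:quadratic}
x=s+sb\,x^2.
\end{equation}
The two roots are positive, have product $1/b$, and coincide only for $\kappa=\kappa_c$. Hence $b\tau^2\leq1$, with equality exactly when $\kappa=\kappa_c$. For $n\geq1$, put
\[
w_n=-\log(1-\tau^{2n}),\qquad g_n=e^{\alpha w_n}-1.
\]
Then $g_n\downarrow0$ and $S=\sum_{n\geq1}g_nb^{n-1}$.

Let $T_u$ consist of $u$ and its descendants. For $v\neq0$, let $e_v$ be the edge from $v$ to its parent. The \emph{top} of a loop is its unique vertex nearest to $0$, so a loop with top $u$ is contained in $T_u$. Let $\cC_u$ be the cluster of $u$ formed by the open loops contained in $T_u$. Then $\cC_0=\cC(0)$. Since $\mu_\kappa$ is invariant under automorphisms, the law of $|\cC_u|$ is the same for all $u\neq0$.

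\subsection{Loops through two vertices}
The following formula is standard. It is derived in \cite[Lemma~2.3]{MS26} from the determinantal formula of \cite{LJ11}. We include a counting proof, by the usual change of base point.

\begin{lemma}\label{l:two-vertices}
If $u$ and $v$ are at distance $n\geq1$, then the loops that visit both have total $\mu_\kappa$-mass $w_n$.
\end{lemma}

\begin{proof}
Give a path with $N$ steps the weight $s^N$. A \emph{passage} from $u$ to $v$ is a path from $u$ that ends at its first visit to $v$. Let $f$ be the total weight of the passages from a vertex to a given neighbor. Cutting at first visits shows that the passages between vertices at distance $n$ have total weight $f^n$. Splitting according to the first step then gives $f=s+sbf^2$. If $f_N$ counts only passages with at most $N$ steps, then $f_0=0$ and, in the same way, $f_{N+1}\leq s+sbf_N^2$. By induction $f_N\leq\tau$. Thus $f$ is a root of \eqref{eq:quadratic} not exceeding $\tau$, so $f=\tau$.

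A \emph{round trip} is a passage from $u$ to $v$ followed by a passage from $v$ to $u$. The round trips have total weight $\tau^{2n}$. Take a loop of length $N$ through $u$ and $v$, and mark each visit to $u$ for which the cyclically preceding visit to $\{u,v\}$ was at $v$. The marks cut the loop into $k\geq1$ round trips, and a fraction $k/N$ of its based representatives start at a mark. So its mass is unchanged if we count only these representatives, each with mass $s^N/k$ in place of $s^N/N$. The based loops that have $k$ marks and start at one of them are exactly the concatenations of $k$ round trips. The total mass is therefore $\sum_{k\geq1}\tau^{2nk}/k=w_n$.
\end{proof}

\section{Successors}\label{sec:successors}

We call $v\in T_u\setminus\{u\}$ a \emph{successor} of $u$, and write $u\to v$, if the edge $e_v$ is traversed by an open loop with top $u$ and by no open loop whose top lies strictly between $u$ and $v$.

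\begin{lemma}\label{l:decomposition}
The following hold for every vertex $u$.
\begin{enumerate}[\upshape(a)]
\item Almost surely $u$ has finitely many successors, and
\begin{equation}\label{eq:decomposition}
\cC_u=\{u\}\cup\bigcup_{v:\,u\to v}\cC_v.
\end{equation}
\item If $u\to v$, $u\to v'$ and $v'\notin T_v$, then $\cC_{v'}\subset\cC_u\setminus T_v$. In particular, the union in \eqref{eq:decomposition} is disjoint.
\item For each fixed $v\in T_u\setminus\{u\}$, the pair $\big(\mathbf 1_{\{u\to v\}},\,\cC_u\setminus T_v\big)$ is independent of $\cC_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A loop with top $u$ visits $u$ and one of its neighbors, so these loops have mass at most $dw_1<\infty$. Hence finitely many of them are open, and $u$ has finitely many successors.

The inclusion $\supset$ in \eqref{eq:decomposition} is clear. Conversely, let $x\in\cC_u\setminus\{u\}$. On the geodesic from $u$ to $x$, let $v\neq u$ be the first vertex with $x\in\cC_v$. It exists because $x\in\cC_x$. Since $x\in\cC_u$, some open loop contained in $T_u$ traverses $e_v$. If $y$ is the top of any such loop, then $y$ precedes $v$ on the geodesic and $x\in\cC_y$. The choice of $v$ forces $y=u$. Thus $u\to v$.

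(b) Suppose that $\cC_{v'}$ meets $T_v$. Then $v'$ is a strict ancestor of $v$, and an open loop contained in $T_{v'}$ traverses $e_v$. Its top lies strictly between $u$ and $v$, contrary to $u\to v$. Disjointness follows because, of two distinct vertices, at least one lies outside the subtree of the other.

(c) The set $\cC_v$ depends only on the loops contained in $T_v$. These loops traverse neither $e_v$ nor any edge of a geodesic from $u$ to a vertex outside $T_v$. So the pair depends only on the remaining loops.
\end{proof}

For $u\neq0$, let $m=\sum_v\P(u\to v)\in[0,\infty]$ be the mean number of successors of $u$.

\begin{lemma}\label{l:mean}
We have
\begin{equation}\label{eq:mean}
m=\frac{g_1+(d-2)S}{g_1+1}.
\end{equation}
In particular, $m>1$ if and only if $(d-2)S>1$.
\end{lemma}

\begin{proof}
Let $v$ be one of the $b^n$ descendants of $u$ at distance $n\geq1$. Let $y_1,\ldots,y_{n+1}$ be its first $n+1$ ancestors, so that $y_n=u$. For $1\leq k\leq n$, a loop traverses $e_v$ and has top $y_k$ exactly when it visits $v$ and $y_k$ but not $y_{k+1}$. A loop through $v$ and $y_{k+1}$ must visit $y_k$, so by Lemma~\ref{l:two-vertices} these loops have mass $w_k-w_{k+1}$. The masses for $k<n$ add up to $w_1-w_n$. Hence
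\begin{equation}\label{eq:successor-prob}
\P(u\to v)=e^{-\alpha(w_1-w_n)}\big(1-e^{-\alpha(w_n-w_{n+1})}\big)=\frac{g_n-g_{n+1}}{g_1+1}.
\end{equation}
Now write $b^n=1+(b-1)\sum_{k=1}^nb^{k-1}$ and exchange the sums, whose terms are non-negative:
\[
(g_1+1)\,m=\sum_{n\geq1}b^n(g_n-g_{n+1})=g_1+(b-1)\sum_{k\geq1}b^{k-1}g_k=g_1+(d-2)S.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:curve} and~\ref{thm:criterion}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}
Fix $u\neq0$ and let $\eta=\P(|\cC_u|=\infty)$. Since $\cC_u\subset\cC(u)$, we have $\theta(\alpha,\kappa)\geq\eta$. If $\eta=0$, then $\cC(0)$ is almost surely finite by Lemma~\ref{l:decomposition}(a) applied at the root. By Lemma~\ref{l:mean}, it therefore suffices to show that $\eta>0$ if and only if $m>1$.

\smallskip

\emph{Suppose that $\eta>0$.} Let $X$ be the number of successors $v$ of $u$ with $|\cC_v|=\infty$. Parts (a) and (c) of Lemma~\ref{l:decomposition} give
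\[
\P(X\geq1)=\eta,\qquad \E[X]=m\eta.
\]
Take two children $v,v'$ of $u$. We have $X\geq2$ whenever the loops $(u,v)$ and $(u,v')$ of length two are open and $\cC_v$ and $\cC_{v'}$ are infinite. These four events are independent and have positive probability. Hence
\[
m\eta=\E[X]\geq\P(X\geq1)+\P(X\geq2)>\eta,
\]
and $m>1$.

\smallskip

\emph{Suppose that $\eta=0$.} For $M\geq1$ and $v\in T_u\setminus\{u\}$, consider the event
\[
G_v=\big\{u\to v,\ |\cC_u\setminus T_v|\leq M\big\}\cap\big\{|\cC_v|>M\big\}.
\]
These events are disjoint. Indeed, if $G_v$ and $G_{v'}$ both occurred with, say, $v'\notin T_v$, then Lemma~\ref{l:decomposition}(b) would give $M<|\cC_{v'}|\leq|\cC_u\setminus T_v|\leq M$. Each $G_v$ implies $|\cC_u|>M$, so by Lemma~\ref{l:decomposition}(c),
\[
\P\big(|\cC_u|>M\big)\geq\sum_v\P\big(u\to v,\ |\cC_u\setminus T_v|\leq M\big)\,\P\big(|\cC_v|>M\big).
\]
The probabilities $\P(|\cC_v|>M)$ all equal $\P(|\cC_u|>M)$. This number is positive, since the $M$ loops of length two along a fixed descending path from $u$ may all be open. Dividing by it, we get
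\[
1\geq\sum_v\P\big(u\to v,\ |\cC_u\setminus T_v|\leq M\big).
\]
As $\cC_u$ is almost surely finite, the right-hand side increases to $\sum_v\P(u\to v)=m$ when $M\to\infty$. Thus $m\leq1$.\qed

\subsection{Proof of Theorem~\ref{thm:curve}}
For $\alpha>0$ we have $g_n\sim\alpha\tau^{2n}$ as $n\to\infty$. So $S(\alpha,\kappa)$ is finite if $b\tau^2<1$ and infinite if $b\tau^2=1$.

Let $\kappa>\kappa_c$, so that $b\tau^2<1$. Each term of \eqref{def:S} is a continuous, strictly increasing function of $\alpha$ that vanishes at $0$ and tends to infinity. By dominated convergence, $S(\cdot,\kappa)$ has the same properties. Hence \eqref{eq:curve} has a unique solution $\alpha_*>0$. By Theorem~\ref{thm:criterion}, $\theta(\alpha,\kappa)>0$ exactly when $\alpha>\alpha_*$, so $\alpha_c(\kappa)=\alpha_*$.

For $\kappa=\kappa_c$ we have $b\tau^2=1$, and Theorem~\ref{thm:criterion} gives $\theta(\alpha,\kappa_c)>0$ for every $\alpha>0$. For $\kappa<\kappa_c$ we have $\mu_\kappa\geq\mu_{\kappa_c}$, and so $\theta(\alpha,\kappa)\geq\theta(\alpha,\kappa_c)>0$. In both cases $\alpha_c(\kappa)=0$.\qed

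\section{Susceptibility}\label{sec:chi}

It remains to prove Theorem~\ref{thm:chi}. Let $\chi=\E[|\cC_u|]$ for $u\neq0$. By Lemma~\ref{l:decomposition}, the identity $\chi=1+m\chi$ holds in $[1,\infty]$. If $(d-2)S\geq1$, then $m\geq1$, and so $\E[|\cC(0)|]\geq\chi=\infty$.

Suppose that $(d-2)S<1$, that is, $m<1$. From \eqref{eq:decomposition},
\[
\min(|\cC_u|,M)\leq1+\sum_{v:\,u\to v}\min(|\cC_v|,M).
\]
Taking expectations gives $\E[\min(|\cC_u|,M)]\leq1/(1-m)$ for all $M$. Hence $\chi$ is finite, and by \eqref{eq:mean},
\[
\chi=\frac1{1-m}=\frac{g_1+1}{1-(d-2)S}.
\]
Let $v$ be one of the $db^{n-1}$ vertices at distance $n\geq1$ from $0$. Every loop through $0$ has top $0$, so the computation \eqref{eq:successor-prob} applies with $w_{n+1}$ replaced by zero. It gives $\P(0\to v)=g_n/(g_1+1)$. The root thus has $dS/(g_1+1)$ successors on average, and Lemma~\ref{l:decomposition} yields
\[
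\E\big[|\cC(0)|\big]=1+\frac{dS}{g_1+1}\,\chi=\frac{1+2S}{1-(d-2)S}.
\]
This proves Theorem~\ref{thm:chi}.\qed

\begin{remark}
The proofs of Theorems~\ref{thm:criterion} and~\ref{thm:chi} use only the invariance of $\mu_\kappa$, the finiteness of $w_1$, and the positive mass of the loops of length two. They apply unchanged to any automorphism-invariant Poisson ensemble of finite subtrees of $\T_d$ that charges single edges and has $w_1<\infty$. Here $\alpha w_n$ is the intensity of the subtrees containing two given vertices at distance $n$, and $S=\sum_{n\geq1}(e^{\alpha w_n}-1)(d-1)^{n-1}$.
\end{remark}

\end{document}
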